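# A fixed-space proof of the Abért–Hegedűs bound for free products of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abért and Hegedűs proved that the profinite completion of a free product of $n$ nontrivial finite groups needs at least $n$ generators. We prove this by writing down one finite matrix group and computing its fixed space. The same computation gives their refinements of the bound, and also the lower bound $n+s-1$ conjectured in their paper when the factors are solvable.

## 1. Introduction

Throughout, $G_1,\dots,G_n$ are nontrivial finite groups and $\Gamma=G_1*\dots*G_n$. We write $\widehat\Gamma$ and $\widetilde\Gamma$ for the profinite and prosolvable completions of $\Gamma$. The least number of generators of a group $G$ is $d(G)$, where generation is topological if $G$ is profinite. Put
$$s=\max_i d(G_i),\qquad s'=\max_i d(G_i/G_i').$$

A finite group $H$ generated by homomorphic images of the $G_i$ is a continuous quotient of $\widehat\Gamma$, so $d(\widehat\Gamma)\ge d(H)$. The main theorem of [AH] can therefore be stated as follows.

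**Theorem 1** (Abért–Hegedűs). *There is a finite group $H$, generated by isomorphic copies of $G_1,\dots,G_n$, with $d(H)\ge n$. In particular, $d(\widehat\Gamma)\ge n$.*

Nontriviality of the factors is implicit in [AH] and is clearly necessary.

### Previous work

The simplest proof of Theorem 1 that I know of is the original one. It introduces the invariant $\log|\mathrm{Hom}(\Gamma,T)|/\log|T|$ for finite groups $T$, and shows that this is additive over free products and at most $d(\widehat\Gamma)$. It then constructs a sequence of targets $T=V^k\rtimes R$, estimates the number of homomorphisms by bounding centralizers, and lets $k\to\infty$.

Abért and Hegedűs prove three refinements:

* $d(\widetilde\Gamma)=n$ if the factors are cyclic [AH, Proposition 8].
* $d(\widehat\Gamma)\ge n+s'-1$ [AH, Theorem 3].
* For each $n$ there are solvable $2$-generator groups $G_i$, with pairwise coprime orders and cyclic abelianizations, such that $d(\widehat\Gamma)\ge n+1$ [AH, Theorem 4]. Their proof uses Dirichlet's theorem and a theorem of Erdős on sums of distinct integers.

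For factors of pairwise coprime orders, they record the conjecture $d(\widehat\Gamma)=n+s-1$. They obtain its lower bound for nilpotent factors and leave it open in general. For solvable factors of pairwise coprime orders, Kovács and Sim [KS] had proved $d(\widetilde\Gamma)\le n+s-1$, along with lower bounds for special families.

Bridson and Wilton [BW] prove a related "profinite Grushko lemma", with the weaker bound $59n/60$, for free powers of a group with a nontrivial finite quotient. Gruenberg and Linnell [GL] use Bergman's theorem on coproducts to compute the number of generators of the augmentation ideal of $\mathbb Z\Gamma$. Their formula is an analogue of the conjecture for the group ring of the discrete group.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses one explicit group and the fact that $k$ linear equations define a subspace of codimension at most $k$. It needs no homomorphism count, centralizer estimate, irreducible module or limit.

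Section 3 is not needed for Theorem 1. It applies the same computation to prove the following result, which contains Theorems 3 and 4 of [AH] and which I have not seen stated elsewhere.

**Theorem 2.** *Let $S$ be a solvable quotient of one of the $G_i$. Then $\Gamma$ has a finite quotient $H$ with $d(H)\ge n+d(S)-1$. If all the $G_i$ are solvable, then $H$ can be taken solvable.*

Section 4 shows that $d(\widehat\Gamma)=n$ exactly when all the factors are cyclic.

## 2. Proof of Theorem 1

Choose a prime $p$ dividing no $|G_i|$. The group $G_i$ acts by translation on the nonzero space $M_i$ of functions $G_i\to\mathbb F_p$ with sum zero. This space is a complement to the constant functions, so the action is faithful and fixes only $0$. Put $V=M_1\otimes\dots\otimes M_n$ and $m=\dim V>0$. Under $G_i$, acting on the $i$-th factor, $V$ is a direct sum of copies of $M_i$. So each $G_i$ acts faithfully on $V$ and fixes only $0$.

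Let $g\in G_i$ act on $V^{n+1}$ by "rotating $x$ about the centre $v_i$":
$$g\cdot(x;\,v_1,\dots,v_n)=\bigl(v_i+g(x-v_i);\ v_1,\dots,v_n\bigr).\tag{1}$$
This is a faithful linear action of $G_i$, and its fixed vectors are those with $x=v_i$. Let $H$ be the subgroup of the finite group $\mathrm{GL}(V^{n+1})$ generated by these $n$ actions. The fixed space of $H$ is the diagonal $x=v_1=\dots=v_n$, which has codimension $nm$.

Every $h\in H$ changes only the coordinate $x$, so the condition $hw=w$ consists of $m$ linear equations in $w\in V^{n+1}$. If $d$ elements generate $H$, then its fixed space is defined by $dm$ linear equations. Hence $dm\ge nm$, and $d\ge n$. $\blacksquare$

**Remark (solvability).** The group $H$ preserves the subspace $\{(x;0,\dots,0)\}$ and acts on it through a quotient of $G_1\times\dots\times G_n$. The kernel of this action consists of maps $(x;v)\mapsto(x+\lambda(v);v)$ with $\lambda$ linear, so it is abelian. Thus $H$ is solvable if the $G_i$ are. For cyclic factors we get $n\le d(\widetilde\Gamma)\le d(\widehat\Gamma)\le n$, which is [AH, Proposition 8].

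**Sources of the ideas.** A common space on which no factor fixes a nonzero vector is also the starting point of [AH], where the factors are then conjugated by translations. The new step is to make the $n$ centres coordinates of a single representation, so that its fixed space gives the exact bound at once. The codimension estimate is the standard one for groups generated by reflections. The block triangular form of (1) is in the spirit of the Magnus embedding.

## 3. The refinements

In this section $p$ is any prime, and a *module* is a nonzero finite-dimensional representation over $\mathbb F_p$. For a module $M$ of a finite group $G$, let $Z(G,M)$ be the vector space of *cocycles*, that is, maps $z:G\to M$ satisfying
$$z(gh)=z(g)+g\,z(h).$$
Put
$$\rho(G,M)=\frac{\dim Z(G,M)}{\dim M}.$$
The connection between cocycles and numbers of generators is classical; see for example [CGK].

Formula (1) sends $x$ to $gx+(v_i-gv_i)$, and $g\mapsto v_i-gv_i$ is a cocycle. We now allow all cocycles in its place.

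**Proposition 3.** *Let $M_i$ be a $G_i$-module for each $i$, all over the same field $\mathbb F_p$. Then $\Gamma$ has a finite quotient $H$ with $d(H)\ge\sum_i\rho(G_i,M_i)$. It is solvable if all the $G_i$ are.*

*Proof.* Put $V=M_1\otimes\dots\otimes M_n$, $m=\dim V$ and $Z_i=Z(G_i,V)$. As a $G_i$-module, $V$ is a direct sum of $m/\dim M_i$ copies of $M_i$. Hence $\dim Z_i=m\,\rho(G_i,M_i)$.

Let $g\in G_i$ act linearly on $V\oplus Z_1\oplus\dots\oplus Z_n$ by
$$g\cdot(x;\,z_1,\dots,z_n)=\bigl(gx+z_i(g);\ z_1,\dots,z_n\bigr).$$
The cocycle identity says that this is an action. Let $H$ be the finite group generated by these $n$ actions.

A vector fixed by $H$ satisfies $z_i(g)=x-gx$ for all $i$ and all $g\in G_i$, so it is determined by $x$. The fixed space therefore has codimension at least $\sum_i\dim Z_i$. Every element of $H$ changes only $x$, so this codimension is at most $d(H)\,m$. Dividing by $m$ gives the bound. Solvability follows exactly as in the remark in Section 2. $\blacksquare$

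Every factor can contribute at least $1$ to this sum, whatever the prime. Indeed, let $I_i$ be the module of functions $G_i\to\mathbb F_p$ with sum zero. Each function $a:G_i\to\mathbb F_p$ gives a cocycle $g\mapsto a-ga$ with values in $I_i$. This cocycle depends linearly on $a$ and vanishes only for constant $a$. Hence
$$\dim Z(G_i,I_i)\ge|G_i|-1=\dim I_i.$$

Now take any module $M$ for one factor $G_j$, and take $I_i$ for each of the others. Proposition 3 gives a finite quotient $H$ of $\Gamma$, solvable if all the factors are, with
$$d(H)\ \ge\ n-1+\rho(G_j,M).\tag{2}$$

**Proof of [AH, Theorem 3].** Choose $j$ and $p$ so that $G_j$ maps onto $(\mathbb Z/p)^{s'}$. For the trivial module $M=\mathbb F_p$, the space $Z(G_j,M)=\mathrm{Hom}(G_j,\mathbb F_p)$ has dimension at least $s'$. So (2) gives $d(\widehat\Gamma)\ge n+s'-1$. $\blacksquare$

For Theorem 2 we use a fact that goes back to Gaschütz [G]. We include its proof, which is his method of counting complements.

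**Lemma 4.** *A nontrivial finite solvable group $S$ has a module $M$, over some $\mathbb F_p$, with $\rho(S,M)>d(S)-1$.*

*Proof.* Put $r=d(S)-1$. A module for a quotient of $S$ is a module for $S$, and distinct cocycles pull back to distinct cocycles. Replacing $S$ by a smallest quotient that needs $r+1$ generators, we may assume that every proper quotient of $S$ is generated by $r$ elements.

Let $M$ be a minimal normal subgroup of $S$. It is an elementary abelian $p$-group for some $p$, and so it is a module under conjugation. Choose $x_1,\dots,x_r$ generating $S$ modulo $M$. For $u=(u_1,\dots,u_r)\in M^r$ put
$$K_u=\langle u_1x_1,\dots,u_rx_r\rangle.$$
Then $MK_u=S$, and $K_u\ne S$ because $d(S)>r$. So $K_u\cap M$ is a proper subgroup of $M$. It is normalized by both $K_u$ and $M$, hence by $S$, and is therefore trivial. Thus $K_u$ meets each coset of $M$ exactly once. In particular, $K_u$ determines $u$.

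Define $z_u:S\to M$ by $z_u(ak)=a$ for $a\in M$ and $k\in K_u$. This is a cocycle, because $(ak)(a'k')=a\,(ka'k^{-1})\,kk'$ and $M$ is abelian. It vanishes exactly on $K_u$. We have found $|M|^r$ distinct nonzero cocycles, so $|Z(S,M)|>|M|^r$. $\blacksquare$

**Proof of Theorem 2.** If $S$ is trivial, use the group of Section 2. Otherwise, let $G_j$ map onto $S$ and pull back the module of Lemma 4 to $G_j$. Then (2) gives $d(H)>n+d(S)-2$, and $d(H)$ is an integer. $\blacksquare$

**Corollary 5.** *If all the $G_i$ are solvable, then $d(\widehat\Gamma)\ge d(\widetilde\Gamma)\ge n+s-1$. If their orders are also pairwise coprime, then $d(\widetilde\Gamma)=n+s-1$.*

*Proof.* Apply Theorem 2 with $S$ a factor that needs $s$ generators. The reverse inequality in the coprime case is the theorem of Kovács and Sim quoted in Section 1. $\blacksquare$

**Proof of [AH, Theorem 4].** Choose primes $p_1<q_1<p_2<q_2<\dots<q_n$ with $q_i\mid 2^{p_i}-1$. This is possible because $2$ has order $p_i$ modulo any prime divisor $q_i$ of $2^{p_i}-1$, which forces $q_i>p_i$. Let $G_i$ be the group of maps $x\mapsto2^ax+b$ of $\mathbb F_{q_i}$. It is solvable of order $p_iq_i$, its abelianization is cyclic of order $p_i$, and $d(G_i)=2$. The orders are pairwise coprime, and Theorem 2 gives $d(\widehat\Gamma)\ge n+1$. $\blacksquare$

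## 4. The case of equality

This section uses two textbook results:

* A finite group whose Sylow subgroups are all cyclic is solvable [R, 10.1.10].
* Shapiro's lemma: if $K\le G$ and $M$ is a $K$-module, then $H^k(G,\mathrm{Coind}_K^GM)\cong H^k(K,M)$ for all $k$ [B, III.6.2].

**Corollary 6.** *We have $d(\widehat\Gamma)=n$ if and only if every $G_i$ is cyclic.*

*Proof.* The case of cyclic factors was settled in Section 2. Suppose that $G_j$ is not cyclic. Then it has a noncyclic solvable subgroup $K$, namely a noncyclic Sylow subgroup if there is one, and $G_j$ itself otherwise. Lemma 4 gives a $K$-module $M$ with $\rho(K,M)>1$.

For any finite group $G$ and module $N$, the coboundaries form a space of dimension $\dim N-\dim N^G$. Hence
$$\dim Z(G,N)-\dim N=\dim H^1(G,N)-\dim H^0(G,N).$$
This quantity is positive for $(K,M)$. By Shapiro's lemma it is also positive for $(G_j,N)$, where $N=\mathrm{Coind}_K^{G_j}M$. So $\rho(G_j,N)>1$, and (2) gives $d(\widehat\Gamma)>n$. $\blacksquare$
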